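# Exact asymptotics of the phase boundary of the quantum Ising chain in a spatially modulated field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transverse field Ising chain in a square-wave longitudinal field of wavelength $\lambda$ is studied by rigorous methods. Numerical work had suggested that near the multiphase point $h_c$ the phase boundary behaves as $\Gamma_c\sim(h_c-h_0)^b$, with $b$ decreasing to zero as $\lambda$ grows. We prove that $b=1/2$ for every $\lambda\ge4$. For $\lambda\ge6$ we find the amplitude exactly and locate the boundary to within $O(\Gamma^{\lambda/2})$. For long wavelengths and any fixed $0<\Gamma<J$ we obtain the critical field in closed form, including an Airy correction, with an error $O(\lambda^{-2})$. In both regimes long-range order is proved on one side of the boundary and a mass gap on the other.

## I. Introduction

When two terms in a spin Hamiltonian favour incompatible arrangements, the classical ground state can become macroscopically degenerate. The multiphase point of the ANNNI model is the standard example [1]. Near such a point weak fluctuations decide which state is selected, and the phase boundaries are hard to extract from small systems.

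Sen [2] studied a quantum chain in which ferromagnetic exchange competes with a square-wave longitudinal field of amplitude $h_0$ and wavelength $\lambda$. Rings of up to 16 spins gave a boundary $\Gamma_c\sim(h_c-h_0)^b$, with $b\approx0.77$ for $\lambda=2$ and $b\approx0.49$ for $\lambda=4$. She inferred that $b\to0$ as $\lambda\to\infty$, and left open whether further modulated phases occur near $h_c$.

Later work has concentrated on $\lambda=2$, the antiferromagnetic chain in a uniform field. There DMRG gives $b=1$ [3,4], and the vicinity of $h_c$ is described by hard-core bosons [5]. For classical two-dimensional models in a striped field, low-temperature order has been proved [6,7]. We know of no determination of the quantum phase boundary for $\lambda>4$, and of none beyond Ref. [2] for $\lambda=4$.

Here we determine the boundary near $h_c$ for all $\lambda\ge4$, and for every $0<\Gamma<J$ when $\lambda$ is large. The proofs reduce the infinite chain to rings of at most four periods. For the gap we use the purity bootstrap of Ref. [8], developed further in Refs. [9,10]. For order we combine the same small-ring data with chessboard estimates [11], a tool used for the classical striped model in Ref. [7].

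The classical limit is described in section II. The results are stated and proved in section III and discussed in section IV.

## II. The model: classical ground states and degeneracy

On a ring of $N$ spins, with Pauli matrices $S^x_i,S^z_i$,
$$H=-J\sum_i S^z_iS^z_{i+1}-\sum_i h_iS^z_i-\Gamma\sum_i S^x_i,\qquad J>0. \tag{1}$$
The wavelength $\lambda$ is even and divides $N$. The ring consists of $B=N/\ell$ *blocks* of $\ell=\lambda/2$ sites, on which $h_i=+h_0$ and $h_i=-h_0$ alternately. A global spin flip combined with a shift by one block is a symmetry.

Write $h_i=V_{i+1/2}-V_{i-1/2}$, where $V$ is a triangular wave of amplitude $h_0\ell/2$. Summation by parts gives the energy at $\Gamma=0$ as a sum over domain walls:
$$H_{cl}=-JN+\sum_{\rm walls}(2J-h_0\ell+2h_0d). \tag{2}$$
Here $d$ is the distance from the wall to the nearest block boundary at which the field changes sign in the same direction as the spins.

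The multiphase point is therefore $h_c=2J/\ell=4J/\lambda$. Its ground states are the configurations in which every wall has $d=0$. In these, each block is uniformly magnetised. Put $n_j=1$ if block $j$ opposes its field and $n_j=0$ otherwise. The ground states then form the set
$$\mathcal C=\{n:\ n_jn_{j+1}=0\text{ for all }j\},$$
whose size grows as $[(1+\sqrt5)/2]^B$ [2]. All other states lie at least $2h_c$ higher.

For general $h_0$, the energy on $\mathcal C$ is a constant per block plus $2\ell(h_0-h_c)\sum_j n_j$. Below $h_c$ the ground states are the ferromagnetic states $\Uparrow$ and $\Downarrow$. Above $h_c$ the ground state is the modulated state $n\equiv0$.

## III. Quantum phase transition and phase diagram at $T=0$

For $\Gamma>0$ the ground state is unique, by the Perron–Frobenius theorem. Let $\Delta$ be the mass gap and $M=N^{-1}\sum_iS^z_i$. We call the chain

- *ferromagnetic* if $\liminf\langle M^2\rangle>0$ as $N\to\infty$ through multiples of $2\lambda$;
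- *paramagnetic* if $\liminf\Delta>0$ as $N\to\infty$ through multiples of $\lambda$.

Since $\langle M\rangle=0$ by symmetry, the double commutator bound [12] gives
$$\Delta\langle M^2\rangle\le\tfrac12\langle[M,[H,M]]\rangle\le2\Gamma/N .$$
Thus $\Delta\to0$ in the ferromagnet and $\langle M^2\rangle\to0$ in the paramagnet.

The line $h_0=0$ is exactly solved [13]. For $\Gamma<J$ the spin correlation tends to $m^2$ at large distance, where
$$m=(1-\Gamma^2/J^2)^{1/8},$$
and for $\Gamma\ge J$ it tends to zero. We first state the results for $h_0>0$ and then give the proofs.

**Theorem 1 (near the multiphase point).** *Fix $\lambda$. There are $C,\Gamma_0>0$ and an even polynomial $h_*(\Gamma)$ of degree less than $\ell$, with $h_*(0)=h_c$, such that the following holds for $0<\Gamma\le\Gamma_0$. The chain is ferromagnetic for $0\le h_0\le h_*-C\Gamma^\ell$ and paramagnetic for $h_0\ge h_*+C\Gamma^\ell$. Moreover:*

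*(a) For $\lambda\ge6$,*
$$h_*(\Gamma)=h_c-\frac{\lambda(\lambda-3)}{2(\lambda^2-4)}\,\frac{\Gamma^2}{J}+O(\Gamma^4). \tag{3}$$

*(b) For $\lambda=4$, the chain is paramagnetic for all $h_0\ge h_c-\Gamma^2/(100J)$.*

For $\lambda\ge4$, the boundary of either phase thus has $h_c-h_0$ between two positive multiples of $\Gamma^2$. Hence **$b=1/2$ for every $\lambda\ge4$**.

**Theorem 2 (long wavelengths).** *Fix $0<\Gamma<J$, $\Theta>0$ and $0<\kappa<m^2/4$. Let $-\alpha=-1.01879\ldots$ be the first zero of $\mathrm{Ai}'$, and put*
$$\tilde h=\frac{4}{m\lambda}\left[J-\Gamma+2\alpha\left(\frac{J\Gamma(J-\Gamma)}{\lambda^2}\right)^{1/3}\right]. \tag{4}$$
*There are $C,\lambda_0$ such that for $\lambda\ge\lambda_0$ and $0\le h_0\le\Theta/\lambda$:*

*(a) If $h_0\le\tilde h-C\lambda^{-2}$, the chain is ferromagnetic, and $|\langle M^2\rangle-m^2|\le4\kappa$ for all large multiples $N$ of $2\lambda$.*

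*(b) If $h_0\ge\tilde h+C\lambda^{-2}$, the chain is paramagnetic.*

### A. Two finite-size criteria

Let $Z(N,\beta)={\rm Tr}\,e^{-\beta H}$ and let $E_0(N)$ be the ground state energy.

Expanding in $\Gamma$ writes $Z$ as an integral over periodic spin paths $\omega_i(t)=\pm1$, $0\le t\le\beta$. A single path has the a priori weight $\Gamma\,dt$ per jump. Neighbouring paths are coupled by the kernel $\mathsf K(\omega,\omega')=\exp(J\int\omega\omega'\,dt)$. It is bounded, and it is positive semidefinite because it is the exponential of a Gram kernel.

Put $\mathsf A_\pm=\mathsf K^{1/2}e^{\pm h_0\int\omega\,dt}\,\mathsf K^{1/2}\ge0$. Then
$$Z(n\lambda,\beta)={\rm Tr}\,\big(\mathsf A_+^{\ell/2}\mathsf A_-^{\ell}\mathsf A_+^{\ell/2}\big)^n=\sum_a t_a(\beta)^n,\qquad t_a\ge0. \tag{5}$$

The first criterion is that of Ref. [8]. We include its proof because the recursion is needed later. For $L$ a multiple of $\lambda$, define
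$$q(L,\beta)=\ln\frac{Z(L,\beta)^4}{Z(2L,2\beta)} .$$

**Lemma 1.** *If $q(L,\beta)\le1/10$, then $\Delta\ge1/(2\beta)$ for all multiples $N\ge L$ of $\lambda$.*

*Proof.* Put
$$p(L,\beta)=\ln\frac{Z(L,\beta)^2}{Z(L,2\beta)},\qquad s(L,\beta)=\ln\frac{Z(L,\beta)^2}{Z(2L,\beta)} .$$
Each has the form $-\ln P$ with $P=\sum w_a^2$ for a probability vector $w$; for $s$ this follows from (5). The normalised squares $w_a^2/P$ have purity $P'$ with
$$1-P'=2P^{-2}\sum_{a<a'}w_a^2w_{a'}^2\le\frac{(1-P)^2}{2P^2}.$$
Hence $p(L,2\beta)\le\phi(p(L,\beta))$ and $s(2L,\beta)\le\phi(s(L,\beta))$, where
$$\phi(t)=-\ln[1-\tfrac12(e^t-1)^2].$$
We also have the identities
$$q(L,\beta)=2p(L,\beta)+s(L,2\beta)=2s(L,\beta)+p(2L,\beta).$$

Write $q=q(L,\beta)$ and $y=s(L,2\beta)\le q$. The identities give $p(2L,2\beta)\le\phi(q)$. Applied at $(L,2\beta)$, they then give $s(L,4\beta)\le2y+\phi(q)$. So the values $q',y'$ at $(2L,2\beta)$ satisfy
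$$y'\le\phi(2y+\phi(q)),\qquad q'\le2\phi(q)+y'. \tag{6}$$
For $q\le1/10$ this yields $q'\le4q^2$: the ratio $\phi(t)/t^2$ is increasing, so it suffices to check $q=1/10$. Thus $q_k=q(2^kL,2^k\beta)\le\frac14(2/5)^{2^k}$.

Let $2^kL\le N\le2^{k+1}L$. By (5), $N^{-1}\ln Z(N,\beta)$ is nonincreasing in $N$, which gives $p(N,2^k\beta)\le q_k$. The Gibbs weight of the ground state is at least the purity. Therefore $e^{-2^k\beta\Delta}\le e^{q_k}-1\le(2/5)^{2^k}$. ∎

In particular, the chain is paramagnetic if for some $\beta>0$ and real $E$
$$Z(\lambda,\beta)\le(1+\eta)e^{-\beta E},\qquad E_0(2\lambda)\le2E+\eta/\beta,\qquad \eta=1/60. \tag{P}$$

For the second criterion, cut the ring at the centres of the blocks into $B$ *cells*. Let $M_j$ be the mean spin of cell $j$, a spin on a cut counting half on each side. Then $M=B^{-1}\sum_j M_j$. Given $m\in(0,1]$ and $0<\kappa<m^2/4$, set $\sigma_j=\pm1$ if $|M_j\mp m|\le\kappa$, and $\sigma_j=0$ otherwise. Let $Q_\pm$ project on the configurations with all $\sigma_j=\pm1$.

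**Lemma 2.** *There is $\eta>0$, depending only on $\kappa$, with the following property. Suppose that for some $\beta>0$, real $E$ and unit vector $\psi$ on the ring $N=2\lambda$,*
$$\begin{gathered}Z(2\lambda,\beta)\le(2+\eta)e^{-\beta E},\qquad E_0(4\lambda)\le2E+\eta/\beta,\\ \langle\psi,H\psi\rangle\le E+\eta/\beta,\qquad\|(1-Q_+)\psi\|\le\eta.\end{gathered} \tag{F}$$
*Then $|\langle M^2\rangle-m^2|\le4\kappa$ for all multiples $N\ge4\lambda$ of $2\lambda$.*

*Proof.* Shift $H$ by a constant per site so that $E=0$, and take $\eta\le1/10$. Consider the path measure with $N=n\lambda$ and inverse temperature $n'\beta/2$, where $n,n'$ are even and $n'\ge B$. Record the $\sigma_j$ at times that are multiples of $\beta/2$. This gives a field on a $B\times n'$ torus. Call a plaquette *bad* unless its four values are equal and nonzero.

The plaquettes form two families according to the parity of their column. Each family tiles space-time by $nn'$ rectangles, bounded by block centres and time slices. The measure is reflection positive in these lines. For time slices and centres on sites this is the Markov property. For centres on bonds it follows from $\mathsf K\ge0$.

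The chessboard estimate [11] states that $k$ given plaquettes of one family are all bad with probability at most $(Z_{\rm bad}/Z)^{k/nn'}$. Here $Z_{\rm bad}(n,n')$ is the weight of the paths for which that whole family is bad.

In either direction $Z_{\rm bad}$ has the form ${\rm Tr}(GG^\dagger)^r$, with $G$ the kernel of one column or row of bad tiles. This is at most $({\rm Tr}\,GG^\dagger)^r$, so
$$Z_{\rm bad}(n,n')\le Z_{\rm bad}(2,2)^{nn'/4}.$$
On the ring $2\lambda$ we have $\|e^{-\beta H/2}\|\le\sqrt{2+\eta}$. Jensen's inequality and (F) then give $\langle Q_+\psi,e^{-\beta H/2}Q_+\psi\rangle\ge1-5\eta$. By the symmetry between $Q_+$ and $Q_-$,
$$Z_{\rm bad}(2,2)\le Z(2\lambda,\beta)-2\,{\rm Tr}(Q_+e^{-\beta H/2})^2\le2+\eta-2(1-5\eta)^2\le21\eta .$$

For the denominator, (5) shows that $\ln Z(n\lambda,\cdot)$ is convex in $n$. Hence $E_0(n\lambda)$ is concave in $n$. Since $E_0(2\lambda)\ge-\beta^{-1}\ln(2+\eta)$, for $n\ge4$ we get
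$$E_0(n\lambda)\le\tfrac{n-2}{2}E_0(4\lambda)-\tfrac{n-4}{2}E_0(2\lambda)\le\frac{n}{2\beta}\,[\eta+\ln(2+\eta)] .$$
So $Z\ge[e^\eta(2+\eta)]^{-nn'/4}$. At least half of any set of plaquettes lies in one family. Therefore any $k$ given plaquettes are all bad with probability at most $\zeta^{k/2}$, where $\zeta=(50\eta)^{1/4}$.

Now suppose that $\sigma_j=1\ne\sigma_{j'}$ at time zero. The boundary of the set $\{\sigma=1\}$ decomposes into cycles of bad plaquettes. One of them crosses the shorter segment from $j$ to $j'$ an odd number of times. If its length is $k$, it meets the segment within distance $k$ of an end. Otherwise it would lie in a square containing neither end, and would cross an even number of times.

The case $\sigma_j=-1$ is the same, and $\sigma_j=0$ makes a given plaquette bad. Thus $\sigma_j=\sigma_{j'}\ne0$ fails with probability at most
$$\zeta+8\sum_{k\ge1}k\,3^k\zeta^{k/2},$$
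which is less than $\kappa$ for small $\eta$. It follows that $|\langle M_jM_{j'}\rangle-m^2|\le4\kappa$. Let $n'\to\infty$ and average over $j,j'$. ∎

### B. The boundary near the multiphase point

Here $\lambda$ is fixed and only the rings $B=2,4,8$ occur, so finite-dimensional perturbation theory applies. We use Lemma 2 with $m=1$ and $\kappa=1/8$.

Fix a small $\rho>0$. If $|h_0-h_c|\ge\rho$, the classical ground states of section II have energy proportional to $B$, and a gap bounded below uniformly in $h_0$. The transverse field moves each level by at most $N\Gamma$. Taking $\beta$ large and then $\Gamma$ small gives (F) with $\psi={\Uparrow}$ below $h_c$, and (P) above it.

Now let $|h_0-h_c|\le\rho$. The levels coming from $\mathcal C$ form an isolated band. Let $P$ be its spectral projection and $P_0$ the projection on $\mathcal C$. Kato's unitary [14]
$$W=[PP_0+(1-P)(1-P_0)]\,[1-(P-P_0)^2]^{-1/2}=1+O(\Gamma)$$
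defines an analytic effective Hamiltonian $H_{\rm eff}=P_0W^\dagger HWP_0$. We claim that
$$H_{\rm eff}=B\,e+\mu\sum_jn_j+O(\Gamma^\ell), \tag{7}$$
where $e$ and $\mu$ are even polynomials in $\Gamma$ of degree less than $\ell$, analytic in $h_0$ and *independent of $B$*.

To prove this, give each site its own transverse field $\Gamma_i$. Consider a Taylor monomial of degree less than $\ell$, involving a set $X$ of sites. Its coefficient can be computed with $\Gamma_i=0$ outside $X$. The spins outside $X$ are then conserved and commute with $W$. Distinct members of $\mathcal C$ differ on a whole block, hence outside $X$. So $H_{\rm eff}$ is diagonal, and each entry is the lowest energy with the spins outside $X$ frozen.

That energy is additive over the connected components of $X$, and it is even in each $\Gamma_i$. The coefficient therefore vanishes unless $X$ is an interval, and it then depends only on $X$ and its two neighbours. These are at most $\ell+1$ consecutive sites, so they lie in two adjacent blocks.

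Summing the monomials gives $\sum_j\Phi(n_j,n_{j+1})$, with the same $\Phi$ for every $j$ and $B$. Since $n_jn_{j+1}=0$, the function $\Phi$ is affine. This proves (7).

The function $\mu=2\ell(h_0-h_c)+O(\Gamma^2)$ has a unique zero in $h_0$, which is even and analytic in $\Gamma$. Let $h_*$ be its Taylor polynomial of degree less than $\ell$. For any $K$, the condition $|h_0-h_*|\ge C\Gamma^\ell$ with $C$ large gives $|\mu|\ge K\Gamma^\ell$, and $\mu$ has the sign of $h_0-h_*$.

Take $\beta=\gamma\Gamma^{-\ell}$. The remainder in (7) changes $\beta$ times any energy by $O(\gamma)$. The levels outside the band contribute $o(1)$ to the sums below as $\Gamma\to0$.

- For $\mu>0$, put $E=2e$. Then $e^{\beta E}Z(\lambda,\beta)\le e^{O(\gamma)}(1+2e^{-\gamma K})+o(1)$ and $\beta[E_0(2\lambda)-2E]=O(\gamma)$.
- For $\mu<0$, put $E=4e+2\mu$ and $\psi=W{\Uparrow}$. Then $e^{\beta E}Z(2\lambda,\beta)\le e^{O(\gamma)}(2+5e^{-\gamma K})+o(1)$. Both $\beta[\langle\psi,H\psi\rangle-E]$ and $\beta[E_0(4\lambda)-2E]$ are $O(\gamma)$, and $\|(1-Q_+)\psi\|=O(\Gamma)$.

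Choosing $\gamma$ small, then $K$ large, then $\Gamma$ small gives (P) and (F) respectively. This proves the first part of Theorem 1.

It remains to compute $\mu$ to second order. For $\ell\ge2$, each spin lowers the diagonal energy by $\Gamma^2$ divided by the cost of flipping it. In $\Uparrow$ the costs are $4J\pm2h_0$, each for $\ell$ spins per period. In the modulated state the cost is $2h_0$ for four spins per period and $4J+2h_0$ for the remaining $2\ell-4$. The two states differ by one unit of $\sum n_j$ per period. The coefficient of $\Gamma^2\sum n_j$ is therefore
$$\mu_2(h_0)=\frac{\ell-4}{4J+2h_0}+\frac2{h_0}-\frac{\ell}{4J-2h_0},\qquad \mu_2(h_c)=\frac{\ell^2(2\ell-3)}{2J(\ell^2-1)}. \tag{8}$$
For $\ell\ge3$ we get $h_*=h_c-\mu_2(h_c)\Gamma^2/(2\ell)+O(\Gamma^4)$, which is (3). ∎

### C. The case $\lambda=4$

Now a block can flip at second order, through either of two intermediate states of cost $2J$. The amplitude is $-\Gamma^2/J$, while (8) gives $\mu_2(h_c)=2/(3J)$. Write $h_0=J+(\nu-\frac23)\Gamma^2/(4J)$. For bounded $\nu$, up to a constant per block,
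$$H_{\rm eff}=\frac{\Gamma^2}{J}H_\nu+O(\Gamma^3),\qquad H_\nu=\nu\sum_jn_j-\sum_jX_j ,$$
where $X_j$ flips $n_j$ whenever the result lies in $\mathcal C$. This is the hard-boson model of Ref. [5].

The range in Theorem 1(b) has $\nu>\nu_0=(\sqrt5-1)/2$, and large $\nu$ is covered by subsection B. Take $L=2\lambda$ and $\beta=5J/(2\Gamma^2)$. As $\Gamma\to0$, the numbers $q,y$ of Lemma 1 converge, uniformly for bounded $\nu$, to those of $H_\nu$ on rings of 4 and 8 sites at inverse temperature $5/2$. We bound these for all $\nu\ge\nu_0$.

*Four sites.* Let the ground state have amplitudes $1,a,a_2$ on configurations with $0,1,2$ particles. Its energy is $-4a$, and
$$a_2=\frac a{\nu+2a}\le\frac12,\qquad a(\nu+4a)=1+a_2 .$$
With $u=a^2$ this gives
$$\nu a=\tfrac12-3u+\tfrac12\sqrt{1+4u^2}.$$
The energy increases with $\nu$, so $\nu\ge\nu_0$ means $a\le1/2$.

There are six excited levels. Two equal $\nu$, at momenta $\pm\pi/2$. Two equal $\nu_\pm=\frac32\nu\pm\sqrt{2+\nu^2/4}$, at momentum $\pi$. The last two are the larger roots of
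$$x(x-\nu)(x-2\nu)-6x+8\nu .$$
By interlacing, the largest root is at least $\nu_+$. The cubic is positive at $x=\nu$, so the middle root exceeds $\nu$.

The bounds $\nu,\nu_\pm$ have slope at least one in $\nu$. The ground energy has slope $\langle\sum n_j\rangle<1$, because $2a_2^2<1$. So the values at $\nu_0$ bound the excitation energies from below. One is at least $1.479$, three are at least $2.618$, and two are at least $4.37$. The sum $r(t)$ of their Boltzmann factors at inverse temperature $t$ satisfies
$$r(5/2)<0.0292,\qquad r(5)<0.00063 .$$

*Eight sites.* Use the trial amplitude $a^k$ on configurations with $k$ particles. Its energy is $(\nu-2/a)\langle k\rangle$, where $\nu-2/a<0$. Its squared norm is $\xi_+^8+\xi_-^8$, with $\xi_\pm=(1\pm\sqrt{1+4u})/2$. Since $(\xi_-/\xi_+)^8$ increases with $u$,
$$\langle k\rangle\ge8u\,\frac{d\ln\xi_+}{du}=\frac{16u}{1+4u+\sqrt{1+4u}} .$$
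The eight-site ground energy therefore exceeds twice the four-site one by at most
$$\Lambda=\frac{8a}{1+4u+\sqrt{1+4u}}\,\Big(\sqrt{1+4u}+\sqrt{1+4u^2}-2-2u\Big).$$
Both factors increase for $0\le a\le1/2$. For the second, use $(1+4u)^{-1/2}\ge1-2u+u^2$ and $2u(1+4u^2)^{-1/2}\ge2u-u^2$. Hence $\Lambda<0.0378$.

It follows that
$$q\le5\Lambda+4\ln[1+r(5/2)]<0.305,\qquad y\le5\Lambda+2\ln[1+r(5)]<0.191 .$$
These strict bounds hold for the original chain when $\Gamma$ is small. Four applications of (6), rounded upwards, give
$$(q,y):\ (0.305,0.191)\to(0.306,0.174)\to(0.275,0.142)\to(0.186,0.083)\to(0.07,0.03).$$
Lemma 1 now applies, and Theorem 1 is proved. ∎

### D. Long wavelengths

Fix $0<\Gamma<J$, and let $h_0\le\Theta/\lambda$ and $B\in\{2,4,8\}$. The constants $c,C$ are independent of $\ell$.

At $h_0=0$ a wall is a fermion with dispersion $\varepsilon(k)=2|J-\Gamma e^{ik}|$ [13]. Put
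$$\varepsilon_0=2(J-\Gamma),\qquad D=\frac{J\Gamma}{J-\Gamma},\qquad g=2mh_0 .$$
Let $c_x^\dagger$ be the Jordan–Wigner operator for a wall on bond $x$. It is antiperiodic or periodic according as $\prod_i S_i^x=\pm1$. Let $\mathcal N$ count the walls, and define
$$H_1=H_{\rm kin}-m\sum_ih_iS^z_i,\qquad H_{\rm kin}=\sum_k\varepsilon(k)c_k^\dagger c_k .$$
Here $H_{\rm kin}$ moves a wall by $r$ bonds with an amplitude exponentially small in $r$, flipping the spins it passes. The operator $H_1$ conserves $\mathcal N$. By (2), its field term equals $\sum_{\rm walls}(gd-mh_0\ell)$.

**Lemma 3.** *There are a unitary $W$ and a constant $e_0$, independent of $N$, such that*
$$\pm\big(W^\dagger HW-Ne_0-H_1\big)\le C(1+\mathcal N)/\ell,\qquad\|(M_j-m)W{\Uparrow}\|\le C\ell^{-1/2}.$$

*Proof.* We use the spectral filtering method of Refs. [15,16]. Let $H_0$ be (1) at $h_0=0$. It is diagonalised by a Bogoliubov rotation $U$ with angle $\arg(J-\Gamma e^{ik})$:
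$$U^\dagger H_0U=Ne_0+H_{\rm kin}+O(e^{-cN}).$$
The angle is analytic and periodic in $k$. So the generator of $U$ is a sum of fermion bilinears with exponentially decaying coefficients. Each bilinear is a spin operator supported between its two bonds.

Call an operator *quasi-local at $i$* if, for every $p$, it is approximated to within $C_pr^{-p}$ by an operator on $[i-r,i+r]$. By the Lieb–Robinson bound [17], conjugation by $U$ preserves this property. So does averaging over the $H_0$ evolution with a rapidly decaying weight. The approximants can be chosen independent of $N$.

Consequently the state $U{\Uparrow}$ has rapidly decaying truncated correlations, and magnetisation $m'+O(N^{-4})$ with $m'$ independent of $N$. Also $\langle U{\Downarrow},S^z_iU{\Uparrow}\rangle=O(N^{-4})$. The ground state of $H_0$ is $U({\Uparrow}+{\Downarrow})/\sqrt2$, so $m'^2=m^2$ by Ref. [13]. Continuity in $\Gamma$ gives $m'=m$.

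Choose a real even Schwartz function $f$ whose Fourier transform equals one near zero and vanishes outside $(-\varepsilon_0,\varepsilon_0)$. Put $\tilde f(t)=\int_{-\infty}^tf-1_{t>0}$. With $S_i^z(t)$ evolved by $H_0$, define the quasi-local operators
$$\bar S_i=\int f(t)S^z_i(t)\,dt,\qquad A_i=\int\tilde f(t)S^z_i(t)\,dt .$$
Integration by parts gives $i[H_0,A_i]=S^z_i-\bar S_i$.

Let $A=\sum h_iA_i$. The commutators of $A$ with $\sum h_iS_i^z$ and with $\sum h_i\bar S_i$ have norm $O(h_0^2N)=O(1/\ell)$. Hence
$$e^{-iA}He^{iA}=H_0-\sum_ih_i\bar S_i+O(1/\ell).$$

Set $W=e^{iA}U$ and $R_i=U^\dagger\bar S_iU-mS^z_i$. The gap of $H_0$ above its two lowest states exceeds $\varepsilon_0$. So $\bar S_i$ preserves their span, and its matrix there is that of $S_i^z$. Thus $\|R_i{\Uparrow}\|$ and $\|R_i{\Downarrow}\|$ are $O(N^{-4})$.

Let $P_r$ project on configurations that are constant on $[i-r,i+r]$, for $0\le r\le N/2$. Quasi-locality gives $\|R_iP_r\|\le C(1+r)^{-4}$. The projections $\Pi_r=P_{r-1}-P_r$ therefore satisfy $\|\Pi_rR_i\Pi_{r'}\|\le Cr^{-2}r'^{-2}$. By the Cauchy–Schwarz inequality,
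$$\pm R_i\le C\sum_{r\ge1}r^{-2}\Pi_r+CN^{-4}.$$
On the range of $\Pi_r$ there is a wall at distance $r-\frac12$ from $i$. Summing over $i$ gives $\pm\sum h_iR_i\le Ch_0(1+\mathcal N)$, which proves the first claim.

The second claim follows from the decay of correlations in $U{\Uparrow}$ and from $\|[A,M_j]\|\le Ch_0$. ∎

Near a block boundary a wall moves in a V-shaped well. Linear confinement of Ising walls, and the resulting Airy levels, are familiar from Ref. [18]. We need the following error estimate.

**Lemma 4.** *Let $mh_0\ell\ge\varepsilon_0/2$, and let $\mathsf h=\varepsilon(\hat k)+g|x|$ on $l^2(\mathbb Z)$. Put $\mathcal E=\varepsilon_0+\alpha(Dg^2)^{1/3}$. For large $\ell$, the two lowest eigenvalues of $\mathsf h$ are at least $\mathcal E-C/\ell$ and $\mathcal E+c\ell^{-2/3}$ respectively. Some unit vector $\psi_1$ supported in $|x|<\ell/4$ has energy at most $\mathcal E+C/\ell$.*

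*Proof.* Here $g$ is of order $1/\ell$. Put $\mathsf k=\varepsilon-\varepsilon_0$ and $w=2-2\cos\hat k$. Then
$$cw\le\mathsf k\le Dw,\qquad\mathsf k\ge Dw-Cw^2 .$$
The operator $-D\partial_x^2+g|x|$ on the line has lowest eigenvalues $\alpha(Dg^2)^{1/3}$ and $\alpha_2(Dg^2)^{1/3}$, with $\alpha_2>\alpha$.

Cut off its ground state smoothly at $|x|=\ell/5$, which costs an exponentially small energy. Sample it on $\mathbb Z+\xi$ and average over $\xi\in[0,1)$. The averaged lattice kinetic energy is at most the continuum one, and the potential changes by at most $g$. So some $\xi$ gives the required $\psi_1$.

For the lower bounds, let $\psi$ be a unit vector in the span of the two lowest eigenvectors. Trial functions of width $g^{-1/3}$ show that $\|(\mathsf k+g|x|)\psi\|=O(g^{2/3})$. Moreover
$$\mathsf k|x|+|x|\mathsf k=2|x|^{1/2}\mathsf k|x|^{1/2}+[|x|^{1/2},[|x|^{1/2},\mathsf k]]\ge-C,$$
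because $(|x|^{1/2}-|x'|^{1/2})^2\le|x-x'|$. Hence $\|\mathsf k\psi\|^2=O(g)$. This gives $\langle w^2\rangle=O(g)$, and we also have $\langle w\rangle=O(g^{2/3})$.

The piecewise linear interpolation $v$ of $\psi$ satisfies
$$\int|v'|^2=\langle w\rangle,\qquad\int|v|^2=1-\tfrac16\langle w\rangle,\qquad\int|x||v|^2\le\langle|x|\rangle+1 .$$
Its continuum Rayleigh quotient is thus at most $\langle\mathsf h\rangle-\varepsilon_0+O(g)$. The min–max principle completes the proof. ∎

*Proof of Theorem 2.* The energy of one trapped wall is
$$\delta=\mathcal E-mh_0\ell .$$
For $mh_0\ell\ge\varepsilon_0/2$, its derivative with respect to $mh_0\ell$ is $-1+O(\ell^{-2/3})$. At $h_0=\tilde h$ it equals $O(\ell^{-4/3})$. Given any $K$, a large $C$ in the theorem therefore gives, in this range, $\delta\ge K/\ell$ in case (a) and $\delta\le-K/\ell$ in case (b). We take $\beta=\gamma\ell$.

We use the localisation formula [19]
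$$\mathsf a=\sum_j\chi_j\mathsf a\chi_j+\tfrac12\sum_j[\chi_j,[\chi_j,\mathsf a]],\qquad\sum_j\chi_j^2=1 .$$
For the operators below, the last sum is $O(\ell^{-2})$ whenever a hop of range $r$ changes each $\chi_j$ by $O(r/\ell)$.

*(a)* Take $B=4$ and $E=Ne_0$. Let $d_x$ be the distance from $x$ to the nearest block boundary of either kind. In each of the two spin-flip sectors, $H_1$ is bounded below by free fermions with the one-body operator
$$\mathsf a=\varepsilon(\hat k)+gd_x-mh_0\ell .$$
If $mh_0\ell\le\varepsilon_0/2$, then $\mathsf a\ge\varepsilon_0/2$.

Otherwise, localise to the four wells $d_x\le\ell/3$ and to the region $d_x\ge\ell/4$. In the latter region the energy is at least $\delta+c$. In each well, $\mathsf a$ agrees with $\mathsf h-mh_0\ell$ up to an exponentially small error. By Lemma 4, four eigenvalues of $\mathsf a$ are at least $\delta-C/\ell$, and all the others are at least $\delta+c\ell^{-2/3}$. In either case Lemma 3 gives
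$$e^{\beta E}Z(2\lambda,\beta)\le2e^{C\gamma}\big(1+e^{-\gamma(K-C)}\big)^4(1+o(1))$$
as $\ell\to\infty$.

For $B=4$ and $B=8$, the vector $\psi=W{\Uparrow}$ has energy at most $Ne_0+C/\ell$. Also $\|(1-Q_+)\psi\|\to0$ by Lemma 3 and Chebyshev's inequality. Choosing $\gamma$ small, $K$ large and $\ell$ large gives (F).

*(b)* Take $B=2$ and $E=Ne_0+2\delta$. We bound $H_1-2\delta$ in each sector of $\mathcal N$.

- For $\mathcal N=0$ there are two states, with energy $-2\delta\ge2K/\ell$.
- For $\mathcal N=n\ge4$ there are at most $2N^n$ states. Their energies are at least $n\varepsilon_0-2mh_0\ell-2\delta\ge n\varepsilon_0/3$.
- For $\mathcal N=2$, the sum $d_1+d_2$ for the two walls is the number of spins opposed to the field. A hop of range $r$ changes it by at most $r$, so we may localise in this variable. Where $d_1+d_2\ge\ell/4$, the energy is at least a positive constant. Where $d_1+d_2\le\ell/2$, the walls are at least $\ell/2$ apart. There $H_1$ is the sum of two copies of $\mathsf h-mh_0\ell$, up to an exponentially small error. So one level is at least $-C/\ell$, and the remaining $O(N^2)$ levels are at least $c\ell^{-2/3}$.

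With Lemma 3 these bounds give
$$e^{\beta E}Z(\lambda,\beta)\le e^{C\gamma}\big(1+2e^{-2\gamma K}\big)+o(1).$$
On the ring $B=4$, put one wall in the state $\psi_1$ at each block boundary and apply $W$. This trial state gives $E_0(2\lambda)\le2E+C/\ell$. Choosing $\gamma$ small, $K$ large and $\ell$ large gives (P). ∎

## IV. Discussion and conclusions

The value $b=1/2$ has a simple origin. Tunnelling between the degenerate states requires a whole block to flip, and so first appears at order $\Gamma^{\lambda/2}$. Alone, it would give $b=2/\lambda$, in line with the trend inferred in Ref. [2]. But spins next to a wall are cheaper to flip, and their virtual flips favour the modulated state already at order $\Gamma^2$. For $\lambda\ge6$ this effect dominates, and
$$\Gamma_c\simeq\left[\frac{2J(\lambda^2-4)}{\lambda(\lambda-3)}\right]^{1/2}(h_c-h_0)^{1/2}.$$
For $\lambda=4$ the two effects are of the same order, and Theorem 1 confirms the estimate $0.49\pm0.01$ of Ref. [2]. The theorem also confines any further phase at small $\Gamma$ to a window of width $O(\Gamma^{\lambda/2})$.

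As $\lambda\to\infty$, the boundary does not become featureless. In the variable $\lambda h_0$ it converges to the curve
$$\lambda h_0=\frac{4(J-\Gamma)}{(1-\Gamma^2/J^2)^{1/8}} .$$
This curve is linear at the multiphase point, so the limits $\lambda\to\infty$ and $\Gamma\to0$ do not commute. Near $\Gamma=J$ it vanishes as $(J-\Gamma)^{7/8}$. The magnetisation falls from nearly its zero-field value to zero within a field interval $O(\lambda^{-2})$.

Several questions are not settled here.

- We do not analyse the interior of the two windows. Uniqueness of the transition within them, and the Ising exponents found numerically [2,3], are not proved.
- Theorem 2 does not cover fields much larger than $1/\lambda$, and its constants are not uniform as $\Gamma\to0$ or $\Gamma\to J$.
- For $\lambda=2$, Theorem 1 gives only $|h_0-h_c|=O(\Gamma)$ on the boundary, which is consistent with $b=1$ [3].
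- For $\lambda=4$ the amplitude is only bounded. The DMRG slope for $\lambda=2$ [4] places the transition of $H_\nu$ at $\nu\approx-1.31$. This suggests, without proof, that $h_c-h_0\approx0.49\,\Gamma^2/J$.
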